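\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Which resonances carry three-dimensional periodic orbits in a harmonic core with a Plummer nucleus?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a 3D harmonic oscillator with a Plummer sphere at its centre, in an arbitrary resonance $n:m:l$ with $n\le m\le l$. The existence of non-planar resonant periodic orbits is governed by a divisibility rule. If $n$ divides neither $m$ nor $l$, they exist for all masses of the sphere outside a discrete set, which is often empty. If $n$ divides $m$, there are none at small mass or at high energy, and for $n=1$ there are none at all. If $n$ divides only $l$, an explicit threshold for $m/n$ separates the two behaviours. We also derive the position and the period of the symmetric resonant orbits from a strictly convex function, without fitted constants. For the non-planar $n:m:m$ orbits the leading terms are found in closed form.
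\end{abstract}

\section{Introduction}

Closed resonant orbits organize much of the stellar motion in the inner parts of a galaxy. Numerical surveys have found many of them in the principal planes of triaxial models \cite{MS}, and others, such as the 5:6:8 orbit, which lie in no plane \cite{MV}.

Analytical studies by averaging or normal forms have mostly treated orbits near the axes, or one low resonance at a time, under a small perturbation \cite{ALP,MP,LV,CLV}. Recent non-perturbative results on non-planar orbits rely on an axis of symmetry \cite{SS,HOQ}.

Extending their 2D study \cite{CZ}, Zotos and Caranicolas \cite{ZC} considered the potential
\begin{equation}
V=\frac12\sum_{i=1}^3\omega_i^2q_i^2-\frac{\mu}{(\alpha^2+|q|^2)^{1/2}} .
\end{equation}
They fitted formulas for the position and the period of periodic orbits in seven resonances other than 1:1:1, at one value of $\mu$. All their orbits are planar, and they left the three-dimensional ones as an open problem. Here we treat every resonance, with proofs.

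Label the axes so that $\omega_i=n_i\omega_0$, where $(n_1,n_2,n_3)=(n,m,l)$ are positive integers with $n\le m\le l$ and $\gcd(n,m,l)=1$. We take $\alpha=\omega_0=1$. Thus $\mu>0$ and the energy $h$ stand for $\mu/(\alpha^3\omega_0^2)$ and $h/(\alpha^2\omega_0^2)$. The motion obeys
\begin{equation}\label{motion}
\ddot q_i+(n_i^2+W)q_i=0,\qquad W=\mu(1+|q|^2)^{-3/2},
\end{equation}
and conserves
\begin{equation}
H=\frac12\sum_{i=1}^3(p_i^2+n_i^2q_i^2)-\mu(1+|q|^2)^{-1/2}=h .
\end{equation}

We call an orbit \emph{resonant} if it has a period $T$ during which each coordinate $q_i\not\equiv0$ has exactly $2n_i$ zeros. We call it \emph{spatial} if it lies in no plane. This is equivalent to linear independence of the $q_i$. Indeed, they are orthogonal to the positive periodic ground state of $-d^2/dt^2-W$, so no combination of them is a nonzero constant.

Write $\av{\cdot}$ for the mean over a period. For an integer $k\ge2$ put
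\begin{equation}\label{beta}
\rho_k=(1-\zeta)\sin^2t+\zeta\,\frac{\cos^2kt}{k^2},\qquad
\beta_k^2=\frac{\av{\rho_k^{-3/2}}}{2\av{\rho_k^{-1/2}}},
\end{equation}
where $\zeta\in(0,1)$ minimizes $\av{\rho_k^{-1/2}}$. This mean is strictly convex in $\zeta$ and infinite at both ends, so $\zeta$ is unique. We shall see that $k/\sqrt2<\beta_k<k$. Call the resonance \emph{admissible} if
\begin{equation}\label{adm}
n\nmid m,\quad\text{and either}\quad n\nmid l\quad\text{or}\quad m/n<\beta_{l/n}.
\end{equation}
Our main result is that \eqref{adm} is exactly the condition for spatial resonant orbits of bounded energy to exist for arbitrarily small $\mu$. In admissible resonances they also exist for large masses, with at most a discrete set of exceptions.

Section 2 settles the case $n=1$. Section 3 gives positions and periods and compares them with \cite{ZC}. Sections 4 and 5 prove the two halves of the classification, and Section 6 discusses its scope.

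\section{The $1:m:l$ resonances}

Along a given orbit, all three coordinates solve equations of the form
\begin{equation}\label{hill}
\ddot u+(k^2+W(t))u=0
\end{equation}
with the same positive $W$. The modified Pr\"ufer substitution $ku=R\sin\theta$, $\dot u=R\cos\theta$ gives
\begin{equation}\label{pruf}
\dot\theta=k+\frac Wk\sin^2\theta .
\end{equation}
We call any solution of \eqref{pruf} a \emph{$k$-angle}, and write $\theta_i$ for the angle of $q_i$. On a resonant orbit $\theta_i$ advances by $2\pi n_i$ in time $T$. Hence, whenever $q_i\not\equiv0$,
\begin{equation}\label{period}
2\pi-T=\frac1{n_i^2}\int_0^TW\sin^2\theta_i\,dt .
\end{equation}

The next lemma adapts a comparison used for eigenvalue ratios by Ashbaugh and Benguria \cite{AB}; see also \cite{CLS}.

\begin{lemma}\label{sub}
Let $\vartheta_j$ be a $k_j$-angle for $j=1,\dots,N$, with $N\ge2$, and let $k=\sum k_j$. The $k$-angle $\theta$ that starts at $\sum\vartheta_j(0)$ satisfies $\theta(t)<\sum\vartheta_j(t)$ for $t>0$.
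\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality and the addition formula give
\[
\sum_j\frac{\sin^2\vartheta_j}{k_j}\ge\frac1k\Big(\sum_j|\sin\vartheta_j|\Big)^2\ge\frac1k\sin^2\sum_j\vartheta_j .
\]
The second inequality is strict when no $\sin\vartheta_j$ vanishes. So $\sum\vartheta_j$ is a supersolution of \eqref{pruf}, strict except at isolated times.
\end{proof}

\begin{lemma}\label{edge}
On a spatial resonant orbit, suppose $n\mid n_j$, where $j=2$ or $3$. Then every $n_j$-angle advances by at most $2\pi n_j$ on $[0,T]$.
\end{lemma}

\begin{proof}
If $n_j=n$, then $q_1$ and $q_j$ span the solutions of \eqref{hill}, and every advance equals $2\pi n_j$.

Let $n_j>n$. The monodromy matrix has determinant one and a fixed vector, so it is the identity or a shear. The advance minus $2\pi n_j$ is a continuous function of the initial angle in $\mathbb R/\pi\mathbb Z$. It therefore vanishes either everywhere or at a single point, and cannot change sign. By Lemma~\ref{sub} it is negative at $(n_j/n)\theta_1(0)$.
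\end{proof}

\begin{theorem}\label{one}
If $n=1$, there is no spatial resonant orbit for any $\mu$ and $h$.
\end{theorem}

\begin{proof}
Suppose there is one. If $m<l$, apply Lemma~\ref{sub} to $l-m$ copies of $\theta_1$ and to the $m$-angle starting at $\theta_3(0)-(l-m)\theta_1(0)$. With Lemma~\ref{edge} this gives $2\pi l<2\pi(l-m)+2\pi m$, which is false.

If $m=l>1$, then $q_2,q_3$ span the solutions for $k=m$. Every $m$-angle then advances by $2\pi m$, contrary to Lemma~\ref{sub} for $m$ copies of $\theta_1$. If $m=l=1$, the three coordinates solve one second-order equation and are dependent.
\end{proof}

Only $W>0$ was used, so the theorem holds for any smooth attracting central force. The same proof excludes spatial periodic orbits with $2Nn_i$ zeros per period, for any $N$.

\section{Finding the position and the period of the orbits}

Any initial condition can be written as
\begin{equation}\label{init}
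n_iq_i(0)=A\sqrt{e_i}\sin\varphi_i,\qquad p_i(0)=A\sqrt{e_i}\cos\varphi_i ,
\end{equation}
where the energy shares $e$ lie in the triangle $S=\{e_i\ge0,\ \sum e_i=1\}$. We denote its vertices by $v_1,v_2,v_3$. The energy has positive derivative in $A^2$, so it determines $A^2=2h+O(\mu)$ analytically. Put
\[
f_i(t)=\frac{\sin^2(n_it+\varphi_i)}{n_i^2},\qquad \rho=\sum_ie_if_i .
\]
For a positive periodic function $P$ we use the weighted mean
\[
\sigma_P(f)=\av{fP^{-3/2}}\big/\av{P^{-3/2}} .
\]

\begin{lemma}\label{limit}
Consider a sequence of orbits with $\mu\to0$, or with $\mu$ bounded and $h\to\infty$. Pass to a subsequence along which $e$ and $\varphi$ converge and $A^{-2}\to b\in[0,\infty]$, and form $\rho$ from the limits. Then every $k$-angle satisfies $\theta(t)-\theta(0)-kt\to0$ uniformly on bounded intervals.

Let $\tau\to\tau_0>0$, and let $\sigma$ be a weak limit of the probability measures $W\,dt/\int_0^\tau W$ on $[0,\tau]$. Then one of the following holds:
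\begin{enumerate}
\item[(a)] $b=\infty$ and $\sigma$ is uniform;
\item[(b)] $0<b+\rho<\infty$ on $[0,\tau_0]$, and $\sigma$ has density proportional to $(b+\rho)^{-3/2}$;
\item[(c)] $b=0$ and $\sigma(\rho)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $W\le\mu$ and $|Wq|\le\mu$, in both regimes $q/A$ converges to a solution of the unperturbed oscillator. Thus $|q|^2/A^2\to\rho$ uniformly on bounded intervals. The zeros of $\rho$ are isolated, so $W\to0$ boundedly almost everywhere. The first claim follows from \eqref{pruf}.

Next, $W$ is proportional to $(A^{-2}+|q|^2/A^2)^{-3/2}$. This gives (a) or (b), unless $b=0$ and $\rho$ has a zero. In that case the integral of this function diverges by Fatou's lemma, while the function stays bounded away from the zeros of $\rho$. So $\sigma$ is concentrated on those zeros.
\end{proof}

\begin{lemma}\label{shift}
Let $d\nmid k$ and $f=k^{-2}\sin^2(kt+\varphi)$. Let $P=P_0+af>0$, where $P_0$ has period $\pi/d$ and $a\ge0$. Then $\sigma_P(f)\le1/(2k^2)$, with equality exactly when $a=0$.
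\end{lemma}

\begin{proof}
On the points $t+j\pi/d$, $0\le j<d$, the function $P_0$ is constant. The function $f$ has mean $1/(2k^2)$ on them, and for almost every $t$ it is not constant there. The weight $P^{-3/2}$ is constant on these points if $a=0$, and is a strictly decreasing function of $f$ if $a>0$. Apply Chebyshev's sum inequality and integrate over $t$.
\end{proof}

A \emph{symmetry class} is a choice of $\varphi\in\{0,\pi/2\}^3$. In such a class, let $\theta_i$ be the $n_i$-angle starting at $\varphi_i$, even if $e_i=0$. Let $t_i$ be the time it needs to advance by $n_i\pi/2$, so that
\begin{equation}\label{quarter}
\frac\pi2-t_i=\frac1{n_i^2}\int_0^{t_i}W\sin^2\theta_i\,dt .
\end{equation}
After the substitution $q_i=A\sqrt{e_i}\,u_i$, only the products $A^2e_i$ enter \eqref{motion}. Hence $t_i$ is analytic in $(\mu,h,e)$ up to the boundary of $S$.

Suppose $t_i=\tau$ for every $i$ with $e_i>0$. At times $0$ and $\tau$ each coordinate then has $q_i=0$ or $p_i=0$. By the reflection symmetries it is even or odd about each of these times. The orbit is therefore resonant, with $T=4\tau$.

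That critical points of an averaged perturbation give periodic orbits is classical \cite{Mo}. The useful feature here is that the average
\begin{equation}
F_b(e)=\av{(b+\rho)^{-1/2}}
\end{equation}
is convex in $e$. Its Hessian in the direction $w$ is $\frac34\av{(\sum w_if_i)^2(b+\rho)^{-5/2}}$. If the pairs $(n_i,\varphi_i)$ are distinct, the $f_i$ are independent and the Hessian is positive definite. The minimizer is then unique, and is characterized by
\begin{equation}\label{kkt}
\sigma_{b+\rho}(f_i)\le\sigma_{b+\rho}(\rho),\quad\text{with equality if }e_i>0 .
\end{equation}

\begin{theorem}\label{pos}
Fix a symmetry class and a set $I$ of two or three indices with distinct pairs $(n_i,\varphi_i)$. Let $e^*(b)$ minimize $F_b$ on the face $S_I$ spanned by the $v_i$, $i\in I$. Put
\[
b=\frac1{2h},\qquad\delta=\frac{\mu}{(2h)^{3/2}} .
\]
Consider either of two regimes:
\begin{enumerate}
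\item[(i)] $h>0$ is fixed, $\mu$ is small enough, and $b_0=b$;
\item[(ii)] $\mu$ is fixed, $h$ is large enough, $\sum_{i\in I}f_i>0$ everywhere, and $b_0=0$.
\end{enumerate}
If $e^*(b_0)$ is interior to $S_I$, exactly one $e$ interior to $S_I$ makes \eqref{init} a resonant orbit of energy $h$. Its position and period are convergent power series in $\delta$, with
\begin{equation}\label{formula}
e=e^*(b)+O(\delta),\qquad
T=2\pi\Big[1-\delta\av{\rho\,(b+\rho)^{-3/2}}\Big]+O(\delta^2),
\end{equation}
where $\rho$ is evaluated at $e^*(b)$. If the derivatives $\partial_iF_{b_0}$, $i\in I$, are not all equal at $e^*(b_0)$, there is no such orbit.
\end{theorem}

\begin{proof}
With $\tilde q=q/\sqrt{2h}$ we have
\[
W=\delta(b+|\tilde q|^2)^{-3/2},\qquad \frac{A^2}{2h}=1+2\delta(b+|\tilde q(0)|^2)^{-1/2}.
\]
By \eqref{quarter}, $(\pi/2-t_i)/\delta$ is analytic in $(\delta,b,e)$ near any point $(0,b_0,e)$ at which $b_0+\rho>0$. At $\delta=0$ it equals
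\[
\frac\pi2\av{f_i(b+\rho)^{-3/2}}=-\pi\,\partial_iF_b .
\]
So the equations $(t_i-t_j)/\delta=0$, $i,j\in I$, reduce at $\delta=0$ to criticality of $F_b$ along $S_I$. The Hessian is definite. The analytic implicit function theorem gives the orbit and \eqref{formula}.

Conversely, take a sequence of resonant orbits of this class, with $e$ interior to $S_I$ and with $\mu\to0$ or $h\to\infty$. By \eqref{period} and Lemma~\ref{limit}, the numbers $\sigma(f_i)$, $i\in I$, all equal $\sigma(\rho)$. In regime (ii) their sum is positive, so in both regimes alternative (b) holds. The limit of $e$ is thus a point where the $\partial_iF_{b_0}$ are equal. By convexity it is $e^*(b_0)$, which proves the last assertion.

Finally, on a resonant orbit the times needed for the advances $2\pi n_i$ agree. These equations have the same limit at $\delta=0$ as the ones above, up to a factor four. They therefore have only one solution near $e^*(b_0)$.
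\end{proof}

\paragraph{Planar orbits.}
Let $I=\{i,j\}$ with $n_i<n_j$ and $n_i\nmid n_j$. At $v_j$, Lemma~\ref{shift} and Chebyshev's inequality give
\begin{equation}\label{notvj}
\sigma_{b+f_j}(f_i)=\frac1{2n_i^2}>\frac1{2n_j^2}>\sigma_{b+f_j}(f_j),
\end{equation}
so $v_j$ is never the minimizer. At $v_i$ we have $\sigma_{b+f_i}(f_j)=1/(2n_j^2)$, while
\[
n_i^2\sigma_{b+f_i}(f_i)=\Gamma(\kappa):=\frac{(1-\kappa^2)\,[K(\kappa)-E(\kappa)]}{\kappa^2E(\kappa)},\qquad
\kappa^2=\frac{2h}{2h+n_i^2}.
\]
Here $K$ and $E$ are the complete elliptic integrals.

The function $\Gamma$ is the mean of $\sin^2s$ with weight $(1-\kappa^2\cos^2s)^{-3/2}$. It decreases strictly from $1/2$ to $0$, because its derivative is the covariance of $\sin^2s$ with a decreasing function of $\sin^2s$. By \eqref{kkt}, the minimizer is interior exactly when $h>h_*$, where
\begin{equation}\label{thr}
h_*=\frac{n_i^2\kappa_*^2}{2(1-\kappa_*^2)},\qquad\Gamma(\kappa_*)=\frac{n_i^2}{2n_j^2}.
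\end{equation}

After a rotation about the symmetry axis, this covers the cases 2:3:3, 3:2:2, 4:3:3, 5:2:2, 5:3:3 and 5:4:4 of \cite{ZC}. As $\mu\to0$, the formulas of that paper give the $x$ motion the share $\omega_2/(2\omega_1)$, in its labelling, at every energy. The true limiting share is analytic for $h>h_*$ and tends to $0$ or $1$ as $h\downarrow h_*$. So the fitted positions can be correct to leading order only at isolated energies.

\paragraph{Spatial $n:m:m$ orbits.}
Let $2\le n<m=l$ and $\varphi=(0,0,\pi/2)$, and take $h_*,\kappa_*$ from \eqref{thr} for the pair $n,m$. For $h>h_*$ the minimizer is
\begin{equation}
e_1^*=\frac{1+m^2/h}{1+m^2/h_*},\qquad e_2^*=e_3^*=\frac{1-e_1^*}2 .
\end{equation}
Indeed, $f_2+f_3=1/m^2$ gives $b+\rho=e_1^*\,(1/(2h_*)+f_1)$, so the weighted means of all three $f_i$ equal $1/(2m^2)$. Formula \eqref{formula} becomes
\begin{equation}
T=2\pi-\frac{2n^3\kappa_*^3E(\kappa_*)}{m^2(1-\kappa_*^2)(e_1^*)^{3/2}}\,\delta+O(\delta^2).
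\end{equation}

\section{The resonances without spatial orbits}

We first record the properties of $\beta_k$. Let $l=kn$ with $k\ge2$, and put
\[
\rho_*(t)=\frac{\rho_k(nt)}{n^2},\qquad\sigma_*=\sigma_{\rho_*},\qquad r_*=\sigma_*(\rho_*)=\frac1{2n^2\beta_k^2}.
\]
The minimality of $\zeta$ gives
\[
\sigma_*(\sin^2nt)/n^2=\sigma_*(\cos^2lt)/l^2=r_* .
\]
Since $|\sin lt|<k|\sin nt|$ almost everywhere, $\sigma_*(\sin^2lt)/l^2<r_*$. Thus $1/(2l^2)<r_*<1/l^2$, which means $k/\sqrt2<\beta_k<k$. As $\rho_*$ is even, we also obtain
\begin{equation}\label{star}
\sigma_*\big(\sin^2(lt+\varphi)\big)/l^2\le r_*\quad\text{for all }\varphi .
\end{equation}

The following theorem assumes no symmetry of the orbits.

\begin{theorem}\label{no}
Suppose that $n\mid m$, or that $n\mid l$ and $m/n>\beta_{l/n}$. Then there is $\mu_0>0$ such that for $\mu<\mu_0$ no spatial resonant orbit exists at any energy. Moreover, for every $\mu$ none exists at sufficiently high energy.

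In the remaining non-admissible case, $m/n=\beta_{l/n}$, none exists in a given bounded range of energies once $\mu$ is small enough.
\end{theorem}

\begin{proof}
By Theorem~\ref{one} we may take $n\ge2$. Then $n$ divides exactly one of $n_2,n_3$, say $n_j$. Call the other $n_{j'}$. Suppose there is a sequence of spatial resonant orbits to which Lemma~\ref{limit} applies. Choose the origin of time so that $\varphi_1=0$.

By \eqref{period}, $T\to2\pi$, and along a subsequence $(2\pi-T)/\int_0^TW$ tends to a number $r$. Equation \eqref{period} and Lemma~\ref{edge} give in the limit
\begin{equation}\label{lim}
\sigma(f_i)=r\quad(i=1,2,3),\qquad
\sigma\big(\sin^2(n_jt+\varphi)\big)/n_j^2\le r\quad\text{for all }\varphi .
\end{equation}
Averaging over $\varphi$ yields $\sigma(\rho)=r\ge1/(2n_j^2)$. This excludes alternative (c). Alternative (a) would give $1/(2n^2)=1/(2l^2)$, which is false. Hence $\sigma=\sigma_P$ with $P=b+\rho>0$. Lemma~\ref{shift}, with $d=n$ and $f=f_{j'}$, now gives
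\[
\frac1{2n_j^2}\le r\le\frac1{2n_{j'}^2}.
\]
If $n\mid m$, this says $l\le m$. That is impossible, since $m\le l$ and $n\nmid l$.

Now let $n\mid l$ and $m/n\ge\beta_{l/n}$, so that $r\le1/(2m^2)\le r_*$. From \eqref{lim} we get $\sigma_P(\rho_*)\le r$. From \eqref{star} and Lemma~\ref{shift} we get $\sigma_*(P)\le b+r_*$. For positive $P,Q$, H\"older's inequality gives
\[
\av{P^{-3/2}Q}\ge\av{P^{-1/2}}^3\av{Q^{-1/2}}^{-2},
\]
with equality only if $P/Q$ is constant. Take $Q=\rho_*$ and multiply by the same inequality with $P$ and $Q$ exchanged. It follows that
\[
r(b+r_*)\ge\sigma_P(\rho_*)\,\sigma_*(P)\ge\sigma_P(P)\,\sigma_*(\rho_*)=(b+r)r_* .
\]
Since $r\le r_*$, equality holds throughout, and $P=\lambda\rho_*$ for some $\lambda>0$. Then $r=\sigma_*(f_1)=r_*$, which forces $m/n=\beta_{l/n}$.

In this last case, the Fourier amplitudes at the distinct frequencies $2n,2m,2l$ give $e=\lambda(1-\zeta,0,\zeta)$. So $\lambda=1$, and comparing mean values gives $b=0$. The energies of the sequence are therefore unbounded.
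\end{proof}

\section{The resonances with spatial orbits}

We now make no smallness assumption on the nucleus.

\begin{theorem}\label{yes}
Let $n:m:l$ be admissible. For every $\mu>0$ outside an exceptional set $M$, there is a one-parameter family of spatial resonant orbits. The set $M$ has finitely many points in each bounded interval, and all of them exceed
\[
\frac{2n^2(l-m)}{\pi ml}.
\]
It is empty if $\gcd(n,l)>1$, or if $l=an+a'm$ with integers $a\ge0$, $a'\ge1$.

In addition, for some symmetry class and all $h$ in an open interval, $e^*(b)$ is interior to $S$. For those $h$ and small $\mu$, formula \eqref{formula} locates a spatial orbit.
\end{theorem}

The proof follows a set of resonant orbits from the lowest energy to high energy, and shows that it cannot stay in the coordinate planes. Throughout this section $2\le n<m\le l$.

Fix a symmetry class. Call $e\in S$ \emph{balanced} at energy $h\ge-\mu$ if $t_i=\min_jt_j$ whenever $e_i>0$. For $h>-\mu$ a balanced point gives a resonant orbit. If $e$ is interior and the pairs $(n_i,\varphi_i)$ are distinct, the orbit is spatial: its coordinates are eigenfunctions of one operator, with different eigenvalues or different parities.

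Balanced points are exactly the fixed points of the continuous map
\begin{equation}\label{map}
e\longmapsto\Pi\big(e-(t_1,t_2,t_3)\big),
\end{equation}
where $\Pi$ is the nearest-point projection onto $S$. This is the usual fixed point form of a variational inequality. At $h=-\mu$ we have $W=\mu$ and $t_i=\frac\pi2n_i(n_i^2+\mu)^{-1/2}$. So $t_1<t_2,t_3$, and only $v_1$ is balanced.

\subsection{The axial orbits}

At $e=v_j$ the orbit lies on an axis. The function $W$ is even and has period $D$, half that of $q_j$, and $2t_j=n_jD$. Let
\[
\varpi(k)=\lim_{t\to\infty}\frac{D\,\theta(t)}{\pi t}
\]
be the rotation number of \eqref{hill}. We use standard Floquet theory \cite{Ea}. The rotation number is continuous in the coefficients. It is nondecreasing in the spectral parameter, and strictly increasing inside the stability intervals. Where it is not an integer it is analytic, and the monodromy is conjugate to a rotation through $\pi\varpi$.

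Let $n_j\nmid n_i$. If $\varpi(n_i)=n_i/n_j$, the monodromy over a time $n_jD$ is $\pm\mathrm{Id}$. Every $n_i$-angle then advances by exactly $\pi n_i$ in that time. If $\varpi(n_i)$ is larger or smaller, every advance is respectively larger or smaller, as iteration shows. On $[-t_j,t_j]$ we have $\theta_i(-t)=2\varphi_i-\theta_i(t)$. Hence, in every symmetry class,
\begin{equation}\label{sign}
\operatorname{sign}(t_j-t_i)=\operatorname{sign}\big(\varpi(n_i)-n_i/n_j\big)\quad\text{at }e=v_j .
\end{equation}

\begin{lemma}\label{vert}
The vertices $v_2$ and $v_3$ are never balanced.
\end{lemma}

\begin{proof}
Let $e=v_j$ with $j=2$ or $3$, and $h>-\mu$. Since $W$ decreases with $q_j^2$, the inequalities of Wirtinger and Chebyshev give
\[
(\pi/D)^2\av{q_j^2}\le\av{\dot q_j^2}=\av{(n_j^2+W)q_j^2}\le(n_j^2+\av W)\av{q_j^2}.
\]
Let $\lambda$ be the lowest eigenvalue of $-d^2/dt^2-W$ under the condition $u(t+D)=\exp(\mathrm i\pi n/n_j)u(t)$. The trial function $\exp(\mathrm i\pi nt/(n_jD))$ shows that
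\[
\lambda\le\frac{n^2}{n_j^2}\big(n_j^2+\av W\big)-\av W<n^2 .
\]
The point $\lambda$ lies inside the first stability interval and has rotation number $n/n_j$. Therefore $\varpi(n)>n/n_j$, and \eqref{sign} gives $t_1<t_j$.
\end{proof}

When $\gcd(n,l)=1$ and $m<l$, let $M$ be the set of masses for which some orbit on the first axis has both $\varpi(m)=m/n$ and $\varpi(l)=l/n$. In all other cases let $M$ be empty.

\begin{lemma}\label{exc}
The set $M$ has the properties stated in Theorem~\ref{yes}.
\end{lemma}

\begin{proof}
Let $\gcd(n,l)=1$ and $m<l$, and call an axial orbit satisfying both equalities \emph{exceptional}. On it, in time $nD$, the angle $\theta_1$ advances by $\pi n$, every $m$-angle by $\pi m$, and every $l$-angle by $\pi l$. If $l=an+a'm$, this contradicts Lemma~\ref{sub}, so $M$ is empty.

In general write $q_1=X\sin s$, and put $Y=(1+X^2\sin^2s)^{1/2}$ and $Y_1=(1+X^2)^{1/2}$. Conservation of energy gives
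\[
\dot s^2=n^2+c\gamma,\qquad c=\frac{2\mu}{Y_1(1+Y_1)},\qquad
\frac1\gamma=Y\Big(1+\frac{Y-1}{Y_1+1}\Big).
\]
We use $(c,X)$ as parameters in place of $(\mu,X)$. Note that $\mu>c$ and $\mu\ge cX^2/2$. Since $0<\gamma\le1$ and $D=\int_0^\pi ds/\dot s$, the number $G=\pi-nD$ satisfies $0<G<\pi c/(2n^2)$.

Let $k\in\{m,l\}$. If $\varpi(k)\le k/n$, then \eqref{pruf} shows that every $k$-angle satisfies
\begin{equation}\label{gain}
\int_0^{nD}W\sin^2\theta\,dt\le k^2G,\qquad0\le\theta(t)-\theta(0)-kt\le kG\quad(0\le t\le nD).
\end{equation}
The first relation is an equality if $\varpi(k)=k/n$.

\emph{The lower bound.} On an exceptional orbit, take the two $k$-angles starting at $0$ and $\pi/2$. By \eqref{gain}, the sum of their squared sines differs from $1$ by at most $kG$. With $J=\int_0^{nD}W\,dt$ we get $|2k^2G-J|\le kGJ$ for $k=m,l$. Hence $l^2(1-mG)\le m^2(1+lG)$, that is, $G\ge(l-m)/(ml)$. Consequently
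\begin{equation}\label{cmin}
\mu>c>\frac{2n^2(l-m)}{\pi ml}.
\end{equation}

\emph{Monotonicity at fixed $c$.} Put $\nu=(n^2+c)^{1/2}$ and $\eta=\nu/\dot s-1$. Then $\eta/\sin^2s$ is analytic. With $y=X^{-2}$ we have
\[
\frac{Y-1}{Y_1+1}=\frac{\sqrt{y+\sin^2s}-\sqrt y}{\sqrt{y+1}+\sqrt y},
\]
which decreases with $y$. Since $Y$ increases with $X$, it follows that $\partial_X\eta>0$ wherever $\sin s\ne0$.

For a solution $u$ of \eqref{hill}, define $p$ by $\dot u=\nu p-\dot s\,\eta u\cot s$. This change of variables is regular and $\pi$-periodic in $s$. The Wronskian of $\sin s$ and $u$ equals $\nu(p\sin s-u\cos s)$, and its time derivative is $-(k^2-n^2)u\sin s$. These relations are equivalent to $du/ds=\partial_p\mathcal H$, $dp/ds=-\partial_u\mathcal H$, where
\[
2\mathcal H=p^2+u^2+\frac{k^2-n^2}{\nu^2}(1+\eta)u^2+\eta\,(p-u\cot s)^2 .
\]
The form $\partial_X\mathcal H$ is positive definite wherever $\sin s\ne0$. By Krein's monotonicity theorem \cite{YS}, such an increase of the Hamiltonian does not lower the rotation number, and raises it at a positive rate when the multipliers are non-real. In particular $\partial_X\varpi(k)>0$ wherever $\varpi(k)=k/n$.

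\emph{The two ends.} As $X\to0$ we have $\eta\to0$, so
\[
\varpi(k)\to\Big(\frac{k^2+c}{n^2+c}\Big)^{1/2}<\frac kn .
\]
As $X\to\infty$ we have $\gamma\to0$ almost everywhere, so $G\to0$. Suppose $\varpi(k)\le k/n$ for arbitrarily large $X$, and start the time at a turning point. The orbit passes the centre at $D/2$ and $3D/2$, both inside $(0,nD)$.

Within a time $1/X$ of a passage we have $|q_1|\le\nu$. The integral of $W$ over each of these two windows is therefore at least $cX(1+\nu^2)^{-3/2}$. By \eqref{gain}, $\theta$ is asymptotically constant on each window, and the two values differ by $\pi k/n+o(1)$. Since $k/n$ is not an integer, $\sin^2\theta$ is bounded away from zero on at least one window. So the integral in \eqref{gain} tends to infinity, a contradiction.

\emph{Conclusion.} For every $c>0$ the equation $\varpi(k)=k/n$ thus has a single root $X_k(c)$, which is analytic in $c$. Exceptional orbits correspond to zeros of $X_m-X_l$. By \eqref{cmin} this analytic function has no zeros for small $c$, so it has finitely many in each bounded interval. Each zero gives one mass, which is larger than $c$.
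\end{proof}

\subsection{The high energy limit}

We choose a class $\mathcal A$ in which $f_1$ and $f_2$ have a common zero, while $f_1+f_2+f_3>0$ everywhere. Let $g=\gcd(n,m)$.
\begin{itemize}
\item If $g$ is odd, take $\varphi=(0,0,\pi/2)$. The common zeros are the multiples of $\pi/g$, where $\cos lt\ne0$.
\item If $g$ is even, then $l$ is odd. Take $\varphi_i\equiv n_i\pi/(2g)\pmod\pi$ for $i=1,2$, and $\varphi_3=0$. The common zeros are the odd multiples of $\pi/(2g)$, where $\sin lt\ne0$.
\end{itemize}
When $\gcd(n,l)=1$, the class $\mathcal B$ given by $\varphi=(0,\pi/2,0)$ has the same properties with the indices $2$ and $3$ exchanged. In both classes the pairs $(n_i,\varphi_i)$ are distinct.

\begin{lemma}\label{high}
Fix $\mu$. In class $\mathcal A$, the minimizer of $F_0$ and all balanced points of large energy have $e_3>0$. If $\gcd(n,l)>1$ or $m=l$, they also have $e_2>0$. In class $\mathcal B$ they have $e_2>0$.
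\end{lemma}

\begin{proof}
For a balanced point let $\tau=\min t_i$. Then
\[
\frac1{n_i^2}\int_0^\tau W\sin^2\theta_i\,dt\le\frac\pi2-\tau,
\]
with equality if $e_i>0$. As $h\to\infty$, Lemma~\ref{limit} gives $\tau\to\pi/2$ and $\sigma(f_i)\le\sigma(\rho)=:r$ for all $i$. Since $\sum f_i>0$, we have $r>0$. So $\rho>0$, and \eqref{kkt} holds with $b=0$. Balanced points thus converge to the minimizer of $F_0$, and it is enough to examine that point.

Positivity of $\rho$ gives $e_3>0$ in class $\mathcal A$ and $e_2>0$ in class $\mathcal B$. Now suppose $e_2=0$ in class $\mathcal A$. Then $e_1,e_3>0$. In each of the following cases we contradict \eqref{kkt} by showing $\sigma(f_2)>r$.

If $n\mid l$, then $g=1$ and $\rho=\rho_*$. Lemma~\ref{shift} and admissibility give $\sigma(f_2)=1/(2m^2)>r_*=r$.

If $n\nmid l$, Lemma~\ref{shift} gives $r=\sigma(f_3)<1/(2l^2)$. When $d=\gcd(n,l)>1$, the function $\rho$ has period $\pi/d$ and $d\nmid m$, so $\sigma(f_2)=1/(2m^2)>r$. When $m=l$, we have $f_2+f_3=1/l^2$, so $\sigma(f_2)=1/l^2-r>r$.
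\end{proof}

\subsection{Proof of Theorem~\ref{yes}}

We use the continuation property of the fixed point index \cite{GD}. If a set of balanced pairs $(h,e)$ is open and closed among all balanced pairs over an interval of energies, then its index for the map \eqref{map} is constant in $h$.

Let $\mu\notin M$. Suppose that interior balanced pairs do not accumulate at any pair $(h,e)$ with $e\in\partial S$, in the classes under consideration. We derive a contradiction.

\emph{Case 1: $\gcd(n,l)>1$ or $m=l$.} In class $\mathcal A$ take the balanced pairs with $e_2e_3=0$. This set is closed. Its points have $e_1>0$ by Lemma~\ref{vert}, so any nearby balanced point outside it would be interior. It is therefore also open. Its index is $1$ at $h=-\mu$, but by Lemma~\ref{high} it is empty for large $h$.

\emph{Case 2: $\gcd(n,l)=1$ and $m<l$.} Let $d_i(h)$ be the sign of $t_1-t_i$ at $v_1$, for $i=2,3$. By \eqref{sign} it is the same in both classes. As $\mu\notin M$, the signs $d_2$ and $d_3$ never vanish together.

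Let $U_2$ be the set of balanced points of class $\mathcal A$ on the open edge $v_1v_2$, and $U_2^+$ the set of those on the closed edge. Define $U_3$ and $U_3^+$ in the same way for class $\mathcal B$ and the edge $v_1v_3$. By Lemma~\ref{vert}, $U_i^+$ differs from $U_i$ at most by $v_1$.

Where $d_3\ne0$, balanced points near $v_1$ have $e_3=0$ in either class, because $e_3>0$ would require $t_3=t_1$. Together with our supposition, this makes $U_2^+$ and $U_3$ open and closed there. Likewise $U_2$ and $U_3^+$ are open and closed where $d_2\ne0$. Set
\[
N(h)=\begin{cases}
\operatorname{ind}U_2^++\operatorname{ind}U_3,&d_3(h)\ne0,\\
\operatorname{ind}U_2+\operatorname{ind}U_3^+,&d_2(h)\ne0.
\end{cases}
\]

The two expressions agree when both apply. If one of the signs is positive, $v_1$ is balanced in neither class. If both are negative, the map \eqref{map} is constant near $v_1$, so $v_1$ has index $1$ in both classes. Hence $N$ is locally constant on $[-\mu,\infty)$. But $N(-\mu)=1$, while $N=0$ for large $h$ by Lemma~\ref{high}.

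In both cases, then, interior balanced pairs accumulate at a boundary pair. They form a semianalytic set, defined by $t_1=t_2=t_3$ and $e_i>0$. By the curve selection lemma this set contains an analytic arc, which is the required family.

It remains to prove the last assertion. In class $\mathcal A$ the minimizer $e^*(b)$ on $S$ is continuous for $b\ge0$. By \eqref{kkt} it equals $v_1$ for large $b$, and by \eqref{notvj} it is never $v_2$ or $v_3$.

In Case 1, let $b_1$ be the least $b$ with $e_2^*e_3^*=0$. Then $b_1>0$ by Lemma~\ref{high}, and $e_1^*(b_1)>0$.

In Case 2, let $b_1>0$ be the least $b$ with $e_3^*=0$. By continuity, $f_3$ has the largest weighted mean there. This excludes $v_1$, where the means of $f_2$ and $f_3$ are $1/(2m^2)>1/(2l^2)$. So $e_1^*(b_1)$ and $e_2^*(b_1)$ are positive.

In either case $e^*(b)$ is interior for $b$ slightly below $b_1$. \qed

\section{Discussion and conclusions}

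Without the nucleus, every resonance other than 1:1:1 is filled with spatial Lissajous curves. Theorems~\ref{no} and \ref{yes} show that a weak nucleus leaves spatial resonant orbits of bounded energy exactly when condition \eqref{adm} holds.

For example, such orbits exist at every mass in the resonances 2:3:3, 2:3:5, 2:3:6, 3:4:7 and 4:5:6. In 3:4:5 and 5:6:8 they exist for all masses outside a discrete set. They never exist in 1:1:2 or 1:2:3. Both sides of the threshold occur: $n:m:kn$ with $n\nmid m$ is admissible if $m\le kn/\sqrt2$, whereas $n:(kn-1):kn$ is not admissible once $n$ is large.

Of the resonances examined in \cite{ZC}, only 2:3:3 is admissible. In the others, at small mass, there are no three-dimensional resonant orbits to be found. For 2:3:3, Section 3 gives them explicitly.

Theorem~\ref{pos} replaces the separately fitted formulas by one convex minimization in at most two variables. The tables of \cite{ZC} report close agreement in position over whole ranges of energy, although the fitted shares cannot be exact to leading order on any interval. One possible reason is that all orbits nearly close when the perturbation is weak, which makes closure an insensitive test. We have not repeated those integrations.

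Some questions remain open. The set $M$ marks the masses at which our index argument fails, and we do not know whether spatial orbits are ever absent there. For $n\ge2$, Theorem~\ref{no} does not cover a heavy nucleus at moderate energy, nor orbits that close only after several resonant periods. We have not estimated $\mu_0$ or the constants in \eqref{formula}, and we have not studied stability.

\end{document}
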